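# A short proof that multiplicative subgroups of prime fields are not sumsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Rudnev–Tyrrell classification of additive decompositions of proper multiplicative subgroups of $\mathbb F_p$. The new ingredient is a rigidity lemma for pairs of polynomials, proved by Vieta's formula and inspection of a lowest-order term. It replaces both the arithmetic case analysis of Rudnev and Tyrrell and the elimination of Cochrane, Yip and Yoo.

## 1. Introduction

**Theorem** (Rudnev–Tyrrell [RT]). *Let $p$ be a prime and let $H$ be a proper subgroup of $\mathbb F_p^*$. Suppose that $H=A+B$ with $A,B\subseteq\mathbb F_p$. Then either one of $A,B$ is a singleton, or $|A|=|B|=2$, $|H|=4$ and $p\equiv1\pmod 4$.*

The second case occurs: $\{\pm1,\pm i\}=\{0,-1-i\}+\{1,i\}$, where $i^2=-1$.

### Previous work

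Sárközy [S] posed the problem for the quadratic residues. Hanson and Petridis [HP] used Stepanov's method to prove that $|A||B|=|H|$. Kalmynin [K] proved that the summands in a nontrivial decomposition have the same size $n$, and settled Sárközy's conjecture. Two proofs of the full theorem have appeared.

Rudnev and Tyrrell [RT] take Kalmynin's equal-size theorem as an input. They derive a congruence between $n$ and the index of the first nonzero power sum of $A$. They rule it out by two arithmetic case analyses, each with a computer check.

The simplest proof I know of is due to Cochrane, Yip and Yoo [CYY, §§2–3], and is cited in [RT] as work of Yip and Yoo. They show that the root polynomials $f,g$ of the summands satisfy a second-order differential identity, which yields the equal-size theorem. They next compute a third-order identity with coefficients cubic in $n$. An elimination then produces a further identity,
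$$
M_1M_2\bigl[(n-1)(f'g'''+f'''g')-2(n-2)f''g''\bigr]=24n^3(n-2)(3n^2+4n-1)f''g'',
$$
where $M_1,M_2$ are explicit quartics in $n$. This reduces the problem to the case $(n,p)=(3,19)$, which remains to be excluded.

### What is new

The new result is the lemma in Section 2. It shows that the *shape* of the third-order identity is enough, whatever the value of its coefficient. The two identities force $f$ and $g$ to be polynomials in $x^k$ for some $k\ge3$, and this is contradictory at $x=0$. As a result:

- the elimination and the identity displayed above are not needed;
- the coefficient of the third-order identity is never computed;
- there is no exceptional prime and no finite check.

The auxiliary polynomial in Step 1 below is from [HP], and the two local relations it yields are equivalent to Kalmynin's. The differential identities, and the use of the first to prove $|A|=|B|$, are from [CYY]; we derive what we need with less calculation. The device of taking the least index not divisible by $k$ comes from [K] and [RT]. No result from these papers is assumed.

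## 2. A rigidity lemma

**Lemma.** *Let $n\ge3$ and let $p>n^2$ be prime. There are no coprime monic polynomials $f,g\in\mathbb F_p[x]$ of degree $n$, both without terms in $x^{n-1}$ and $x^{n-2}$, such that*
$$
n(fg''+f''g)=2(n-1)f'g' \tag{I}
$$
*and, for some $\theta\in\mathbb F_p$,*
$$
fg'''-f'''g=\theta\,(f'g''-f''g'). \tag{II}
$$

*Proof.* Suppose that $f=\sum_j f_jx^{n-j}$ and $g=\sum_j g_jx^{n-j}$ are such polynomials. Call $j\in\{1,\dots,n\}$ *active* if $(f_j,g_j)\ne(0,0)$. By coprimality, $n$ is active. Let $k\ge3$ be the least active index.

We claim that $k$ divides every active index. If not, let $\ell$ be the least active index not divisible by $k$. For $j\in\{k,\ell\}$ we have $f_ig_{j-i}=0$ whenever $0<i<j$. The coefficients of $x^{2n-j-2}$ in (I) and of $x^{2n-j-3}$ in (II) therefore give
$$
nj(j-1)(f_j+g_j)=0,\qquad (f_j-g_j)\,q(n-j)=0,
$$
where
$$
q(m)=m(m-1)(m-2)+\theta nm(n-m)-n(n-1)(n-2).
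$$
The first equation gives $g_j=-f_j\ne0$, so the second gives $q(n-j)=0$. Thus the monic cubic $q$ has the three distinct roots $n$, $n-k$ and $n-\ell$. By Vieta's formula their product is $n(n-1)(n-2)$, so
$$
(n-k)(n-\ell)\equiv(n-1)(n-2)\pmod p.
$$
This is impossible, because $0\le(n-k)(n-\ell)<(n-1)(n-2)<p$. The claim follows.

In particular $k\mid n$, so $f$ and $g$ are polynomials in $x^k$. By symmetry we may assume $f(0)\ne0$. Put $h=g-\frac{g(0)}{f(0)}f$. This is a nonzero polynomial in $x^k$ with no constant term, so its lowest term is $cx^e$ with $c\neq0$ and $3\le e\le n$.

Equation (II) is linear in $g$ and holds when $g$ is replaced by $f$. Hence
$$
fh'''=f'''h+\theta(f'h''-f''h').
$$
The right side is divisible by $x^{e-2}$. The left side contains the nonzero term $f(0)\,c\,e(e-1)(e-2)\,x^{e-3}$. This is a contradiction. ∎

## 3. Proof of the theorem

Put $\alpha=|A|$, $\beta=|B|$ and $d=|H|$, and assume $\alpha,\beta\ge2$. Then $\alpha,\beta\le d\le\alpha\beta$. Since $H$ is a proper subgroup, $d\mid p-1$ and $p\ge2d+1$.

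Replace $B$ by $-B$, so that $H=A-B$. Then $A$ and $B$ are disjoint. Translate both sets by the same element so that $\sum_{a\in A}a=0$, and put
$$
f(x)=\prod_{a\in A}(x-a),\qquad g(x)=\prod_{b\in B}(x-b).
$$

### Step 1. The Hanson–Petridis polynomial

Apart from the size bounds above, this step uses only that $(a-b)^d$ is a nonzero constant $\varepsilon$ on $A\times B$. Its conclusions therefore also hold with $A$ and $B$ interchanged, which changes $\varepsilon$ from $1$ to $(-1)^d$.

Put $c_a=1/f'(a)$ and $\sigma_j=\sum_{a\in A}c_aa^j$. Partial fractions give
$$
\frac1{f(x)}=\sum_{a\in A}\frac{c_a}{x-a}=\sum_{j\ge0}\sigma_jx^{-j-1}. \tag{1}
$$
Hence $\sigma_j=0$ for $j<\alpha-1$, and $\sigma_{\alpha-1}=1$. Let $N=d+\alpha-1$. Since $N<p$, the polynomial
$$
\Phi(x)=\sum_{a\in A}c_a(a-x)^N-\varepsilon=\sum_{j=0}^N\binom Nj\sigma_j(-x)^{N-j}-\varepsilon \tag{2}
$$
has degree exactly $d$.

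Fix $b\in B$. Using $(a-b)^d=\varepsilon$, we get
$$
\Phi(b+t)=\varepsilon\sum_{j=0}^N\binom Nj(-t)^j\sum_{a\in A}c_a(a-b)^{\alpha-1-j}-\varepsilon .
$$
The inner sum is $1$ for $j=0$ and $0$ for $0<j<\alpha$. For $j=\alpha+i$, the first equality in (1) shows that it is $-r_i$, where $1/f(b+t)=\sum_{i\ge0}r_it^i$. Thus
$$
\Phi(b+t)=-\varepsilon\sum_{i\ge0}\binom N{\alpha+i}r_i\,(-t)^{\alpha+i}. \tag{3}
$$
So $g^\alpha$ divides $\Phi$, and $\alpha\beta\le d$. It follows that $d=\alpha\beta$, that each element of $H$ is uniquely of the form $a-b$, and that
$$
\Phi=Cg^\alpha\quad\text{for a constant }C\ne0. \tag{4}
$$

Now write
$$
f(b+t)=f(b)(1+u_1t+u_2t^2+\cdots),\qquad g(b+t)=g'(b)\,t\,(1+v_1t+v_2t^2+\cdots).
$$
Then $r_1/r_0=-u_1$ and $r_2/r_0=u_1^2-u_2$. Substitute (4) into (3) and divide each side by its lowest term:
$$
(1+v_1t+v_2t^2+\cdots)^\alpha=1+\frac{d-1}{\alpha+1}u_1t+\frac{(d-1)(d-2)}{(\alpha+1)(\alpha+2)}(u_1^2-u_2)t^2+\cdots. \tag{5}
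$$

### Step 2. The second-order identity

We have $u_1=f'(b)/f(b)$ and $v_1=g''(b)/(2g'(b))$. The coefficient of $t$ in (5) therefore says that
$$
\alpha(\alpha+1)fg''+\beta(\beta+1)f''g=2(d-1)f'g' \tag{6}
$$
at every point of $B$. By symmetry, (6) also holds at every point of $A$. Both sides have degree less than $\alpha+\beta=|A\cup B|$, so (6) is an identity of polynomials.

### Step 3. The summands have equal size

Put $\mu_j=\frac1\alpha\sum_{a\in A}a^j$ and $\nu_j=\frac1\beta\sum_{b\in B}b^j$. Let $k\ge1$ be least with $(\mu_k,\nu_k)\ne(0,0)$. Such a $k$ exists and is at most $\alpha$, since otherwise Newton's identities would give $f=x^\alpha$. As $k<d$, unique representation gives
$$
0=\frac1d\sum_{z\in H}z^k=\frac1{\alpha\beta}\sum_{a,b}(a-b)^k=\mu_k+(-1)^k\nu_k .
$$
So $\mu_k$ and $\nu_k$ are both nonzero. Since $\mu_1=0$, we have $k\ge2$.

Consider the expansions
$$
U=\frac{f'}{\alpha f}=x^{-1}+\mu_kx^{-k-1}+\cdots,\qquad V=\frac{g'}{\beta g}=x^{-1}+\nu_kx^{-k-1}+\cdots.
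$$
We have $f''/f=\alpha(U'+\alpha U^2)$ and $g''/g=\beta(V'+\beta V^2)$. Dividing (6) by $\alpha\beta fg$ therefore gives
$$
(\alpha+1)(V'+U^2)+(\beta+1)(U'+V^2)+(d-1)(U-V)^2=0 .
$$
The last term does not contribute to the coefficient of $x^{-k-2}$, so
$$
(\alpha+1)\bigl(2\mu_k-(k+1)\nu_k\bigr)+(\beta+1)\bigl(2\nu_k-(k+1)\mu_k\bigr)=0 .
$$
If $k$ is odd, then $\nu_k=\mu_k$ and this says $(k-1)(\alpha+\beta+2)=0$ in $\mathbb F_p$. If $k$ is even, then $\nu_k=-\mu_k$ and it says $(k+3)(\alpha-\beta)=0$. The integers $k-1$, $k+3$ and $\alpha+\beta+2$ all lie between $1$ and $d+2<p$. Hence $k$ is even and $\alpha=\beta$.

Write $n=\alpha=\beta$. Then $d=n^2$, and dividing (6) by $n+1$ gives (I).

### Step 4. If $k=2$, then $n=2$

In this case
$$
f=x^n+\gamma x^{n-2}+\cdots,\qquad g=x^n-\gamma x^{n-2}+\cdots,\qquad \gamma=-n\mu_2/2\ne0 .
$$
By (1), $\sigma_{n+1}=-\gamma$. By (2), the ratio of the coefficients of $x^{d-2}$ and $x^d$ in $\Phi$ is
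$$
-\gamma\binom N{n+1}\Big/\binom N{n-1}=-\gamma\,\frac{d(d-1)}{n(n+1)}=-\gamma n(n-1).
$$
By (4), the same ratio is $-\gamma n$. Hence $n=2$. Then $|H|=4$ and $4\mid p-1$, which is the second alternative of the theorem.

### Step 5. The case $k\ge4$ is impossible

Now $n\ge k\geq4$, and neither $f$ nor $g$ has a term in $x^{n-1}$ or $x^{n-2}$. By the lemma, it suffices to prove (II) for some $\theta$.

Fix $b\in B$, and put $w=u_1v_1$ and $\delta=w-u_2$. At $x=b$ we have
$$
fg'''-f'''g=6v_2\,fg',\qquad f'g''-f''g'=2\delta\,fg'. \tag{7}
$$
So we need to show that $v_2$ is a fixed multiple of $\delta$.

The derivative of (I) is $n(fg'''+f'''g)=(n-2)(f'g''+f''g')$. At $b$ this reads
$$
nv_2=\frac{n-2}{3}(2w-\delta). \tag{8}
$$
The coefficient of $t$ in (5) gives $nv_1=(n-1)u_1$, so $v_1^2=\frac{n-1}{n}w$ and $u_1^2=\frac n{n-1}w$. The coefficient of $t^2$ then gives
$$
nv_2+\frac{(n-1)^2}{2}w=\frac{n^2-2}{n+2}\bigl(w+(n-1)\delta\bigr). \tag{9}
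$$
Substituting (8) into (9) yields $Kw=L\delta$, where $K$ and $L$ depend only on $n$, and
$$
K=\frac{2(n-2)}3+\frac{(n-1)^2}2-\frac{n^2-2}{n+2}=\frac{(n-2)(3n^2+4n-1)}{6(n+2)} .
$$
Since $n\ge4$, we have $0<3n^2+4n-1<4n^2+2\le2p$. Also $3n^2+4n-1\ne p$, because $p\equiv1\pmod n$. Hence $K\ne0$ in $\mathbb F_p$.

Thus $w=(L/K)\delta$, and (8) gives $3v_2=\theta\delta$ for some $\theta\in\mathbb F_p$ depending only on $n$. By (7), equation (II) holds at every point of $B$. Interchanging $f$ and $g$ changes the sign of both sides of (II), so by symmetry it also holds at every point of $A$, with the same $\theta$. Both sides have degree less than $2n$, so (II) is an identity of polynomials. This contradicts the lemma and proves the theorem. ∎
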